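\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UF}{\mathrm{UF}_1}
\newcommand{\UFE}{\mathrm{UF}_1^{=}}
\newcommand{\FOt}{\mathrm{FO}^2}

\title{A short decidability proof for the\\ uniform one-dimensional fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hella and Kuusisto proved that satisfiability and finite satisfiability are
decidable for the uniform one-dimensional fragment of first-order logic.
We give a short, self-contained proof of their theorem. From any model of a
sentence $\varphi$ we obtain a model with at most $|\varphi|^2 4^{|\varphi|}$
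elements, whose relations are defined by a single equation. The elements carry
labels modulo $n$, and the sum of the labels in a set determines the atomic
facts on that set. The proof needs no normal form, no step-by-step assignment
of witnesses and no probabilistic estimate. We also show how to adapt it to the
fragment with equality.
\end{abstract}

\section{Introduction}

Many fragments of first-order logic are decidable because their satisfiable
sentences have small models. A standard example is two-variable logic $\FOt$.
Scott \cite{scott} showed that its equality-free part is decidable, Mortimer
\cite{mortimer} established the finite model property with equality, and
Gr\"adel, Kolaitis and Vardi \cite{gkv} obtained models of exponential size.
Ma and Tan \cite{matan} later gave a graph-theoretic proof of that bound.

The \emph{uniform one-dimensional fragment} $\UF$ of Hella and Kuusisto
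\cite{hk} extends equality-free $\FOt$ to relations of any arity. A block of
quantifiers may leave only one variable free (\emph{one-dimensionality}), and
the atoms with several variables directly under a block must all have the same
set of variables (\emph{uniformity}). The main theorem of \cite{hk} says that
the satisfiability and finite satisfiability problems of $\UF$ are decidable.
Its proof passes through a diagram normal form and a polyadic modal logic, and
then reduces to monadic first-order logic with the help of a hypertorus.

Several other arguments are now available, and all of them begin with a normal
form in the style of Scott. Kiero\'nski and Kuusisto \cite{kk} proved the
exponential model property, even with equality, by generalising \cite{gkv}.
They let three sets of elements supply witnesses to one another in a cycle,
check that no tuple receives conflicting definitions, and finally complete the
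structure. Each of these steps is still present when equality is omitted.
Fiuk and Kiero\'nski \cite{fk} treat a variant with mixed quantifier blocks in
two ways, by Hall's marriage theorem and by the probabilistic method.
The normal form of $\UF$ also lies within conjunctions of sentences of Maslov's
class $\overline{\mathrm{K}}$. The finite model property of that much larger
class is due to Fiuk, Kiero\'nski and Michielini \cite{fkm}, and Fiuk
\cite{fiukk} has recently simplified the proof, using Skolemisation and random
models.

In this paper we prove the theorem of Hella and Kuusisto directly, by induction
on the given sentence. The relations of the small model are \emph{defined on
all tuples at once}, by equation~\eqref{eq:def} below, so there are no
conflicts to exclude and nothing to complete. Witnesses are found by
\emph{solving one linear equation modulo $n$}. The whole proof is
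Section~\ref{sec:main}, and it relies on no outside result. The saving does not
come merely from the absence of equality: Section~\ref{sec:eq} adapts the
argument to the logic of \cite{kk}.

The theorems are known, and so are several ingredients of the proof. Grouping
elements by the subformulae they satisfy is the filtration method of modal
logic \cite{brv}. Importing the atomic facts on each set from a given model is
the method of \cite{gkv,kk,fk}. Making room by taking indexed copies of a model
is familiar from Boolean modal logic \cite{gp} and is also the purpose of the
hypertorus in \cite{hk}. The idea closest to our sums is Fiuk's use of hash
functions in place of random choices for the guarded fragment \cite{fiukg}.
What we add is the observation that for $\UF$ a plain sum suffices, provided
that it selects a \emph{transposition} of a finite part of the given model.

\section{Preliminaries}

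Vocabularies are finite and consist of relation symbols of positive arity.
There is no equality symbol until Section~\ref{sec:eq}. The models $\A$ and
$\B$ have the domains $A$ and $B$, and an \emph{assignment} gives a value to
every variable. We write $|\varphi|$ for the number of symbols in $\varphi$.
Thus $\varphi$ has at most $|\varphi|$ subformulae and fewer than $|\varphi|$
quantifiers. The set $\{0,\dots,n-1\}$ with addition modulo $n$ is denoted by
$\Z_n$.

Let $V$ be a set of variables. A \emph{$V$-atom} is an atomic formula
$R(z_1,\dots,z_m)$ with $\{z_1,\dots,z_m\}=V$. Notice that if the values of the
variables in $V$ form the set $X$, then every $V$-atom is evaluated at a tuple
whose set of entries is \emph{exactly} $X$.

\section{The fragment}\label{sec:fragment}

Following \cite{hk}, we generate the formulae of $\UF$ by four rules.
\begin{enumerate}
\item $\top$, $\bot$ and all atoms $R(x,\dots,x)$ are formulae.
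\item If $\psi$ and $\psi'$ are formulae, so are $\neg\psi$ and
$(\psi\wedge\psi')$.
\item Let $y_1,\dots,y_k$ be distinct variables, $k\geq 2$, and let
$V\subseteq\{y_1,\dots,y_k\}$. Let $\theta$ be a Boolean combination of
$V$-atoms and of formulae whose free variables are among $y_1,\dots,y_k$. Then
\[
\chi(y_1)\ :=\ \exists y_2\dots\exists y_k\,\theta(y_1,\dots,y_k)
\]
is a formula.
\item If $\psi$ is a formula, so is $\exists y\,\psi$.
\end{enumerate}
The variable $y_1$ need not occur in $\theta$, so nothing is lost by asking for
distinct variables in (iii).

A formula $\chi$ introduced by rule (iii) is a \emph{block}. Whenever we
discuss a block, $k$, $y_j$, $V$ and $\theta$ have the above meaning. A tuple
$(c_1,\dots,c_k)$ that satisfies $\theta$ in a model is a \emph{witness} of
$\chi$ for $c_1$.

\subsection{The idea behind the proof}

Take a model of a sentence, and cut out a finite set $C$ that contains one
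representative of each kind of element, together with its witnesses. The other
elements of $C$ may have lost their witnesses. Any one of them, say $s$, can be
repaired by letting it change places with its representative. So we have $|C|$
versions of the structure on $C$, and version number $s$ is good for the
element $s$.

By uniformity, a witness depends on the atomic facts of only one set, apart
from facts about single elements. Different sets can therefore follow different
versions. We take labelled copies of the elements of $C$, and let each set
follow the version named by the sum of its labels. A copy of $s$ then obtains
version $s$ by choosing suitably labelled partners.

For example, consider
$\forall x\exists y\,R(x,y)\wedge\forall x\forall y\,\neg(R(x,y)\wedge R(y,x))$
and its model $(\mathbb{N},\mathrm{succ})$. All elements are of the same kind,
and we may take $C=\{0,1\}$. Version $0$ is the edge $0\to1$, and version $1$
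is the edge $1\to0$. The edge between the copies $(0,i)$ and $(1,j)$ follows
version $i+j$ modulo $2$. The result is the cycle
\[
(0,0)\to(1,0)\to(0,1)\to(1,1)\to(0,0),
\]
which is again a model of the sentence.

\section{Decidability of $\UF$}\label{sec:main}

Fix a sentence $\varphi$ of $\UF$ and a model $\A\models\varphi$ whose
vocabulary consists of the symbols in $\varphi$. (Free variables can be
quantified away by rule (iv).) Fix also a derivation of $\varphi$ by the rules
(i)--(iv). From now on, ``block'' means a block of this derivation.

\subsection{Constructing a finite model}\label{sec:construction}

For $a,a'\in A$, write $a\sim a'$ if
\[
\A\models\psi(a,\dots,a)\ \Leftrightarrow\ \A\models\psi(a',\dots,a')
\]
for every subformula $\psi$ of $\varphi$, all free variables receiving the same
value. In particular, equivalent elements agree on all blocks and on all atoms
$R(x,\dots,x)$. There are at most $2^{|\varphi|}$ classes. Choose a
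representative in each, and let $a^*$ be the representative of $a$.

For each representative $r$ and each block $\chi$ with $\A\models\chi(r)$,
choose a witness of $\chi$ for $r$. Let $C\subseteq A$ consist of the
representatives and the entries of the chosen witnesses. Each representative
contributes itself and at most one element per quantifier of $\varphi$, so
$n:=|C|\leq|\varphi|\,2^{|\varphi|}$. Rename the elements so that $C=\Z_n$. For
$s\in C$, let $\pi_s$ be the permutation of $C$ that exchanges $s$ and $s^*$
and fixes everything else.

The domain of our model $\B$ is $B:=C\times\Z_n$. We call $(a,i)$ the
\emph{copy} of $a$ with \emph{label} $i$, and we write $(a,i)\sim a'$ if
$a\sim a'$. For $X\subseteq B$, let $\Sigma X\in\Z_n$ be the sum of the labels
of the elements of $X$, and define $h_X:B\to A$ by
\[
h_X(a,i)\ :=\ \pi_{\Sigma X}(a).
\]
Clearly $b\sim h_X(b)$ for all $b\in B$. The relations of $\B$ are defined by
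\begin{equation}\label{eq:def}
\B\models R(b_1,\dots,b_m)\ \Leftrightarrow\
\A\models R\bigl(h_X(b_1),\dots,h_X(b_m)\bigr),
\quad X=\{b_1,\dots,b_m\}.
\end{equation}
Since $b\sim h_{\{b\}}(b)$, it follows that
\begin{equation}\label{eq:diag}
\B\models R(b,\dots,b)\ \Leftrightarrow\ \A\models R(a,\dots,a)
\qquad\text{whenever } b\sim a.
\end{equation}

\subsection{The finite model satisfies $\varphi$}

Given a block, say that $(b_1,\dots,b_k)\in B^k$ and $(c_1,\dots,c_k)\in A^k$
\emph{match} if $b_j\sim c_j$ for all $j$ and the two tuples, as values of
$y_1,\dots,y_k$, satisfy the same $V$-atoms.

\begin{lemma}\label{lem:match}
Let $\chi$ be a block.
\begin{enumerate}
\item Every tuple in $B^k$ matches some tuple in $A^k$.
\item If $(s,i)\in B$ and $\A\models\chi(s)$, then some tuple in $B^k$ that
begins with $(s,i)$ matches a witness of $\chi$ in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
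(i) Given $(b_1,\dots,b_k)$, let $X:=\{\,b_j\mid y_j\in V\,\}$ and
$c_j:=h_X(b_j)$. Then $b_j\sim c_j$, and the $V$-atoms agree by \eqref{eq:def}.

(ii) As $s\sim s^*$, we have $\A\models\chi(s^*)$. Let
$(c_1,\dots,c_k)\in C^k$ be the witness chosen for $c_1=s^*$. Put
$a_j:=\pi_s(c_j)$, so that $a_1=s$ and $\pi_s(a_j)=c_j$. Let
$L:=\{\,a_j\mid y_j\in V\,\}$.

Give each $a\in C$ a label $\ell(a)\in\Z_n$, with $\ell(s)=i$. If $|L|\geq2$,
then $L$ has an element other than $s$, and we choose its label last, so that
\[
\sum_{a\in L}\ell(a)\ \equiv\ s\pmod n.
\]
Put $b_j:=(a_j,\ell(a_j))$. Then $b_1=(s,i)$ and $b_j\sim c_j$ for all $j$.

If $|L|\geq2$, then the set
$X:=\{\,b_j\mid y_j\in V\,\}=\{\,(a,\ell(a))\mid a\in L\,\}$ has $\Sigma X=s$.
Hence $h_X(b_j)=c_j$, and the $V$-atoms agree by \eqref{eq:def}. If $|L|\leq1$,
then each of the two tuples gives all variables in $V$ the same value, and the
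$V$-atoms agree by \eqref{eq:diag}.
\end{proof}

\begin{lemma}\label{lem:truth}
Let $\psi$ be a formula in the derivation of $\varphi$. Let $f$ and $g$ be
assignments into $B$ and $A$ with $f(x)\sim g(x)$ for all $x$. Then
$\B,f\models\psi$ iff $\A,g\models\psi$.
\end{lemma}

\begin{proof}
We use induction on the derivation. Rule (i) is covered by \eqref{eq:diag}, and
rule (ii) is trivial. For rule (iv), apply the induction hypothesis, noting
that each $b\in B$ has some $a\in A$ with $b\sim a$, and conversely.

Let $\psi$ be a block $\chi$, and let $f(y_1)=(s,i)$. Since $s\sim g(y_1)$, we
must show that $\B\models\chi((s,i))$ iff $\A\models\chi(s)$. Observe that
\emph{matching tuples agree on $\theta$}: they agree on its $V$-atoms by
definition, and on its other components by the induction hypothesis.

If $(s,i)$ has a witness in $\B$, then by Lemma~\ref{lem:match}(i) some
$c_1\sim s$ has a witness in $\A$, whence $\A\models\chi(s)$. If
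$\A\models\chi(s)$, then Lemma~\ref{lem:match}(ii) gives a witness for $(s,i)$
in $\B$.
\end{proof}

\begin{theorem}\label{thm:main}
Every satisfiable sentence $\varphi$ of $\UF$ has a model with at most
$|\varphi|^2 4^{|\varphi|}$ elements. The satisfiability and finite
satisfiability problems of $\UF$ therefore coincide and are decidable.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:truth}, applied to the constant assignments with values $(a,0)$
and $a$ for any $a\in C$, gives $\B\models\varphi$. We have
$|B|=n^2\leq|\varphi|^2 4^{|\varphi|}$. To decide either problem, check all
models up to this size.
\end{proof}

A model of this size can be guessed and checked in time $2^{O(|\varphi|^2)}$,
so we also recover the $\mathrm{NEXPTIME}$ upper bound of \cite{kk} for $\UF$.

\section{Adding equality}\label{sec:eq}

This section is not needed for Theorem~\ref{thm:main}. The logic $\UFE$ of
\cite{kk} is generated by rules (i)--(iii), with all equalities $x=y$ admitted
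in rule (i). Sentences arise from blocks in which $y_1$ does not occur. We
borrow the notions of \emph{kings} and \emph{live} elements from \cite{gkv,kk}.

\begin{theorem}[Kiero\'nski and Kuusisto]
Every satisfiable sentence $\varphi$ of $\UFE$ has a model of size
$2^{O(|\varphi|)}$.
\end{theorem}

\begin{proof}
Let $\A\models\varphi$ and $w:=|\varphi|+1$. We may assume that $|A|\geq w$.
Call an element a \emph{king} if its $\sim$-class has fewer than $w$ elements,
and refine $\sim$ by making each king a class of its own. The \emph{live}
elements of a witness $(c_1,\dots,c_k)$ are the $c_j$ with $y_j\in V$. The
witness is \emph{narrow} if each live element is $c_1$ or a king. Write
$a\approx a'$ if $a\sim a'$ and the same blocks have narrow witnesses for $a$
as for $a'$. This relation has at most $w4^{|\varphi|}$ classes.

\smallskip\noindent\emph{The model.}
Define $a^*$, $C$ and $\pi_s$ as in Section~\ref{sec:construction}, now with
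representatives of the $\approx$-classes, and enlarge $C$ if necessary so that
$n\geq w$. Then $C$ contains all kings, and $n\leq w^2 4^{|\varphi|}$. Let $B$
be $C\times\Z_n$, except that a king has only the copy with label $0$.

A $\sim$-class either has one element in both $A$ and $B$, or has at least $w$
elements in both. Call an injection from a subset of $B$ to $A$, or from a
subset of $A$ to $B$, \emph{good} if it preserves $\sim$-classes. Thus a good
injection extends to any superset of its domain with at most $w$ elements.

For $X\subseteq B$ with $|X|\leq w$, define a good injection $h_X:X\to A$ as
follows. If $X$ contains at most one copy of a non-king, let $h_X(a,i):=a$. If
it contains more, and its elements have distinct first coordinates, let
$h_X(a,i):=\pi_{\Sigma X}(a)$. Otherwise take any good injection. Define $\B$
by \eqref{eq:def}. Then \eqref{eq:diag} still holds.

\smallskip\noindent\emph{Matching.}
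We now also require of matching tuples that $b_j=b_l$ iff $c_j=c_l$, and we
prove Lemma~\ref{lem:match} again. For (i), extend $h_X$ to a good injection on
$\{b_1,\dots,b_k\}$ and let $c_j$ be the image of $b_j$. For (ii) there are two
cases.

Suppose first that $\chi$ has a witness $(c_1,\dots,c_k)$ with $c_1\sim s$
whose set $W$ of live elements lies in $C$, contains at most one non-king, and
contains $c_1$ only if $c_1=s$. Put $e(c_1):=(s,i)$, and for
$c\in W\setminus\{c_1\}$ let $e(c)$ be a copy of $c$ other than $(s,i)$. Such a
copy exists, because a non-king has $n\geq2$ copies and a king $c\neq c_1$
differs from $s$. Extend $e$ to a good injection on $\{c_1,\dots,c_k\}$. For
$X:=e(W)$ and $c\in W$ we have $h_X(e(c))=c$. Hence $(e(c_1),\dots,e(c_k))$
matches the witness.

Suppose there is no such witness. Then $\chi$ has no narrow witness for $s$,
and hence none for $s^*$. So the witness chosen for $s^*$ has a live non-king
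other than $s^*$. If this were its only live non-king, then $s^*$ could be live
only by being a king, and so equal to $s$, and we would be in the first case.
Thus there are at least two live non-kings. Repeat the original proof of (ii),
giving kings the label $0$ and choosing last the label of a non-king in
$L\setminus\{s\}$. The set $X$ has distinct first coordinates, contains at
least two copies of non-kings, and has $\Sigma X=s$. Hence $h_X(b_j)=c_j$ for
$y_j\in V$. Since $c\mapsto(\pi_s(c),\ell(\pi_s(c)))$ is injective, the tuples
match.

\smallskip
Finally, add to Lemma~\ref{lem:truth} the hypothesis that $f(x)=f(y)$ iff
$g(x)=g(y)$ for all free variables $x,y$ of $\psi$. This settles the equality
atoms. Matching tuples meet the new hypothesis, so the cases of rules
(i)--(iii) go through as before. Hence $\B\models\varphi$, and
$|B|\leq n^2=2^{O(|\varphi|)}$.
\end{proof}

\section{Conclusion}

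Each of the two restrictions that define $\UF$ has one task in the proof.
Uniformity ensures that a witness consults the sum of only one set.
One-dimensionality ensures that only one label is prescribed in advance, so
that a set with two or more elements has a label left with which to adjust the
sum. The price of the explicit definition is a larger model: the bound of
Theorem~\ref{thm:main} is roughly the square of the one obtained in \cite{kk}
for sentences in normal form. It would be interesting to know whether sums can
also replace the random choices in the known constructions for mixed quantifier
blocks \cite{fk} and for Maslov's class \cite{fiukk}.

\end{document}
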